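# The minimum distance of all polar Grassmann codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum distance of the Plücker code of the totally singular $k$-spaces of every finite classical polar space, for every $k$ and over every finite field. It was previously known for lines and in a few cases of rank 3. For the orthogonal Grassmann codes $\mathcal P_{n,k}$ with $q$ odd and $k<n$, we also classify the words of minimum weight. The proof rests on one observation: a codeword vanishes on all subspaces through a point exactly when it is fixed by certain transvections centred at that point.

## 1. Introduction

Let $V$ be an $N$-dimensional space over a finite field $F$, with a nondegenerate alternating, quadratic or Hermitian form of Witt index $n$. Put $r=|F|$. Write $r=q^2$ in the Hermitian case and $r=q$ otherwise. For $1\le k\le n$, let $\Delta_k$ be the set of all totally singular $k$-subspaces of $V$.

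The *polar Grassmann code* is obtained by evaluating the alternating $k$-forms on a fixed basis of each member of $\Delta_k$. Finding its minimum distance $d$ amounts to finding the largest proper hyperplane section of $\Delta_k$ in the Plücker embedding. For a parabolic quadric ($N=2n+1$) the code is denoted $\mathcal P_{n,k}$.

### Previous results

The length and dimension are always known [7]. Beyond the classical case $k=1$, the following minimum distances were known; see also the survey in [6].

* For $\mathcal P_{n,2}$, $d=q^{4n-5}-q^{3n-4}$. This is due to Cardinali, Giuzzi, Kaipa and Pasini [2] for $q$ odd, and to Cardinali and Giuzzi [3] for $q$ even.
* For $\mathcal P_{3,3}$, $d=q^2(q-1)(q^3-1)$ if $q$ is odd and $d=q^5(q-1)$ if $q$ is even [1].
* In the symplectic case, $d=q^{4n-5}-q^{2n-3}$ for $k=2$, and $d=q^6-q^4$ for $n=k=3$ [4].
* The Hermitian case is settled for $k=2$ in [5]. For $(N,k)=(6,3)$ it follows from work of De Bruyn and Pralle [8].
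* The hyperbolic case $(N,k)=(6,3)$ is settled by Gregory, Piñero-González, Rivera-Laboy and Southern [9].

For $\mathcal P_{n,k}$ with $k<n$, the general lower bound of [1] has order at most $q^{(k+1)(n-k)}$. We show that the true order is $q^{2k(n-k)+k(k+1)/2}$. To our knowledge, no exact value was known for any polar Grassmann code with $k\ge4$.

### New results

Throughout, put
$$m=N-2k,\qquad P(j)=\prod_{1\le i\le j,\ i\text{ odd}}(1-r^{-i}).$$

**Theorem 1.** *Every polar Grassmann code has minimum distance $d=q^{D_k}\delta_k$, with $D_k$ and $\delta_k$ as follows.*

| type | $D_k$ | $\delta_k$ |
|---|---|---|
| symplectic | $km+k(k+1)/2$ | $\prod_{i=1}^{\lfloor k/2\rfloor}(1-q^{-m-2i})$ |
| hyperbolic | $km+k(k-1)/2$ | $1$ |
| parabolic | $km+k(k-1)/2$ | $1-q^{-(m+1)/2}$ |
| elliptic | $km+k(k-1)/2$ | $\prod_{i=0}^{\min(k,2)-1}(1-q^{-m/2-i})$ |
| Hermitian, $N$ even | $2km+k^2$ | $1$ |
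| Hermitian, $N$ odd | $2km+k^2$ | $1-q^{-m-1}$ |

*The last column has one exception. If $m\le2$ and $V$ is Hermitian, or hyperbolic or parabolic with $q$ odd, then*
$$\delta_k=P(k-1),\quad P(k),\quad P(k+1)/P(1)\qquad\text{for } m=0,1,2\text{ respectively.}\tag{1}$$

**Theorem 2.** *Let $q$ be odd and $k<n$. The minimum weight words of $\mathcal P_{n,k}$ are exactly the forms*
$$e_1^\flat\wedge\dots\wedge e_{k-1}^\flat\wedge y^\flat,$$
*where $\langle e_1,\dots,e_{k-1}\rangle\in\Delta_{k-1}$, the vector $y$ is orthogonal to all $e_i$, and $y^\perp$ is nondegenerate and hyperbolic. Up to scalars they form one orbit of the orthogonal group.*

Here $v^\flat=\beta(\,\cdot\,,v)$, where $\beta$ is the alternating form, the Hermitian form (linear in its first argument), or the polar form of the quadratic form $Q$. The case $k=2$ of the two theorems, for parabolic $V$ with $q$ odd and $n>2$, is the main result of [2].

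Counting through points is a standard method for Grassmann codes (compare [12], [2]). The new ingredient is a description, for every $k$, of the points at which a codeword vanishes identically. It extends the description by eigenvectors used in [2] for $k=2$.

### Quoted results

Besides standard facts on classical groups and Grassmannians, we use two theorems. Let $I$ be the space of $k$-forms vanishing on $\Delta_k$.

**Theorem A** (Cardinali–Giuzzi–Pasini [7, Theorem 1]). *Let $n\ge2$. If $V$ is Hermitian, or orthogonal with $q$ odd, then $I=0$. If $V$ is symplectic, then $I$ has codimension $\binom Nk-\binom N{k-2}$. If $V$ is orthogonal with $q$ and $N$ even, then $I$ is the same as for the symplectic space $(V,\beta)$.*

**Theorem B** (McLaughlin [11]). *Let $|F|>2$ and $\dim U\ge2$. Suppose an irreducible subgroup of $SL(U)$ is generated by groups $\{1+at:a\in F\}$, where $t$ has rank one and $t^2=0$. Then it is $SL(U)$, or $Sp(U,\omega)$ for a nondegenerate alternating form $\omega$.*

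## 2. Weight formulas and the upper bound

Write $f\equiv g$ if $f-g\in I$. Call $X\in\Delta_k$ *good* for $f$ if $f|_X\ne0$. Let $w(f)$ be the number of good subspaces, and put
$$\mu(f)=w(f)/q^{D_k}.$$
We allow $k=0$, with $D_0=0$ and $\delta_0=1$. The symbols $D_j,\delta_j$ always refer to the same type and the same $m$ as $D_k,\delta_k$. Note that $\delta_k\le\delta_{k-1}$.

Contraction with $v$ is written $\iota_v$. A form on an orthogonal summand $U$ is regarded as a form on $V$ by projection, and $\mathrm{vol}_U$ denotes a nonzero form of top degree on $U$. Recall that a $k$-form on a space of dimension at most $k+1$ is decomposable.

Let $s(U)$ be the number of singular vectors in $U$, including $0$. If $U$ is a nondegenerate orthogonal or Hermitian space and $|U|=q^j$, then
$$s(U)=q^{j-1}+\epsilon(q-1)q^{j/2-1}.\tag{2}$$
Here $\epsilon=1,0,-1$ for hyperbolic, parabolic and elliptic spaces, and $\epsilon=(-1)^{\dim U}$ for Hermitian spaces. It follows that
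$$s(U)\ge\tfrac34q^{j-1}\ \text{ if }s(U)>1,\qquad s(U)-1<\tfrac65q^{j-1}\ \text{ if }j\ge3.\tag{3}$$
Finally, for any $X\in\Delta_k$ put
$$S=s(V),\qquad T=s(X^\perp)=r^k s(X^\perp/X).$$

### Residues and cones

For a singular vector $v\ne0$, the form $\iota_vf$ induces a $(k-1)$-form $f_v$ on $V_v=v^\perp/\langle v\rangle$. This passage preserves the type and $m$. The weight $w(f_v)$ is the number of good subspaces containing $v$.

**Lemma 3.**

(a) *Let $e\neq0$ be singular. Then $\mu(f)$ is at least the average of $\mu(f_v)$ over the singular $v$ with $\beta(v,e)=1$. Equality holds exactly when $e^\perp$ contains no good subspace.*

(b) *We have $\mu(f)=(S-T)^{-1}\sum_v\mu(f_v)$, the sum being over all singular $v\ne0$.*

*Proof.* Put $\kappa=1$ in the orthogonal case and $\kappa=q$ otherwise. Then $q^{D_k-D_{k-1}}=\kappa r^{N-k-1}$.

There are $\kappa r^{N-2}$ singular vectors with $\beta(v,e)=1$. Each good subspace not contained in $e^\perp$ contains $r^{k-1}$ of them. This gives (a).

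Write $V=(X\oplus X')\perp W$ with $X,X'\in\Delta_k$. Given $0\ne x'\in X'$ and $y\in W$, there are $\kappa r^{k-1}$ vectors $x\in X$ for which $x+x'+y$ is singular. Hence
$$S-T=(r^k-1)q^{D_k-D_{k-1}}.\tag{4}$$
Since $(r^k-1)w(f)=\sum_v w(f_v)$, this gives (b). ∎

Call $f$ a *cone* with singular vertex $e\neq0$ if $e^\flat\wedge f=0$ and $\iota_ef=0$. Equivalently, $f=e^\flat\wedge g$, where $g|_{e^\perp}$ is the pullback of a form $\bar g$ on $V_e$. Every $\bar g$ occurs. If $v$ is singular and $\beta(v,e)=1$, then identifying both $V_v$ and $V_e$ with $\langle e,v\rangle^\perp$ identifies $f_v$ with $\bar g$. Lemma 3(a) gives
$$\mu(f)=\mu(\bar g).\tag{5}$$

### Linear factors

**Lemma 4.** *Let $V$ be orthogonal or Hermitian. Let $f=\lambda\wedge g$, where $H=\ker\lambda$ is a nondegenerate hyperplane. Then $\mu(f)=\gamma\,\mu(g|_H)$, with $\gamma$ as follows.*

| $x$ | $\gamma=1-x$ if | $\gamma=1+x$ if |
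|---|---|---|
| $q^{-(m+1)/2}$ | $H$ is hyperbolic | $H$ is elliptic |
| $q^{-m/2}$ | $V$ is elliptic | $V$ is hyperbolic |
| $q^{-m-1}$ | $V$ is Hermitian, $N$ odd | $V$ is Hermitian, $N$ even |

*Let $\delta'$ be the constant of Theorem 1 for $(k-1)$-forms on $H$. Then $\gamma\delta'\ge\delta_k$, with equality when $\gamma=1-x$. The inequality is strict when $\gamma=1+x$ and $q\ge3$.*

*Proof.* A subspace $X$ is good exactly when $X\not\subset H$ and $Y=X\cap H$ is good for $g$. Given $Y$, the choices of $X$ are the singular points of $Y^\perp/Y$ outside the hyperplane $(Y^\perp\cap H)/Y$. These two spaces have dimensions $m+2$ and $m+1$, and the types of $V$ and $H$. By (2), there are $q^m\gamma$ choices in the orthogonal case and $q^{2m+1}\gamma$ in the Hermitian case. Normalizing gives the formula.

When $\gamma=1-x$, the identity $\gamma\delta'=\delta_k$ is read off from the definitions, including (1). When $\gamma=1+x$, the definitions give $\delta'\ge(1-x/q)\delta_k$. Finally, $(1+x)(1-x/q)\ge1$ for $0<x\le1$, strictly if $q\ge3$. ∎

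### Pfaffian words

In this subsection $V$ is Hermitian, or orthogonal with $q$ odd. A bar denotes conjugation in the first case and the identity in the second. Put
$$c=q+1\ \text{ (Hermitian)},\qquad c=2\ \text{ (orthogonal)}.$$
In both cases $c\le r-1$.

A *splitting* of a nondegenerate space $U$ is a bar-semilinear map $J:U\to U$ such that $J^2=1$ and $\omega(x,y)=\beta(x,Jy)$ is alternating.

* In the orthogonal case, the eigenspaces $A_+,A_-$ of $J$ are complementary totally singular subspaces.
* In the Hermitian case, the fixed vectors of $J$ form an $\mathbb F_q$-space $U_0$ with $U=U_0\otimes F$. On $U_0$, the form $\omega=\beta$ is an $\mathbb F_q$-valued symplectic form times a scalar $\tau$ with $\bar\tau=-\tau$.

Thus $U$ has a splitting exactly when its dimension is $2a$ and its Witt index is $a$. The triple $(U,\omega,J)$ is then unique up to isomorphism. Its automorphism group $G_a$ is $GL_a(q)$ or $Sp_{2a}(q)$, respectively. There are $c(r^a-1)$ nonzero vectors with $Jv\in Fv$, and they are all singular.

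For a 2-form $\omega$, let $\omega^{(j)}$ be the $2j$-form $\mathrm{Pf}(\omega(x_s,x_t))$.

**Lemma 5.** *Suppose that $V$ has a splitting, $k$ is even and $m\in\{0,2\}$. Then $\mu(\omega^{(k/2)})=\delta_k$.*

*Proof.* A $k$-space $X$ is good exactly when $\omega|_X$ is nondegenerate and $\omega(X,JX)=0$. Such spaces exist, since $I=0$. As $\omega(Jx,Jy)=-\overline{\omega(x,y)}$, the space $X\oplus JX$ is nondegenerate and $J$-stable.

An $\omega$-isometry between two good spaces extends uniquely to these sums so as to commute with $J$. It then extends to $V$, by the uniqueness of triples. So $G_n$ is transitive on the good spaces, with stabilizer $Sp_k(r)\times G_{n-k}$. The order formulas give
$$\mu(\omega^{(k/2)})=\prod_{i=n-k+1}^n(1-r^{-i})\Big/\prod_{i=1}^{k/2}(1-r^{-2i}).$$
For $n=k$ and $n=k+1$ this is (1). ∎

**Proposition 6.** *There is always a form $f$ with $\mu(f)=\delta_k$.*

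*Proof.* Use induction on $k$. If $\delta_k=\delta_{k-1}$, take a cone. For parabolic, elliptic and odd-dimensional Hermitian spaces, use the equality case of Lemma 4. The remaining non-symplectic cases are covered by Lemma 5.

It remains to treat symplectic $V$ with $k$ even. Take $f=\mathrm{vol}_K$, where $K$ is nondegenerate of dimension $k$. The good spaces are the graphs of the maps $K\to K^\perp$ that multiply $\beta$ by $-1$. By Witt's theorem their number is $|Sp_{m+k}(q)|/|Sp_m(q)|=q^{D_k}\delta_k$. ∎

## 3. Bad vectors and transvections

Fix $f\notin I$. A singular vector $v\ne0$ is *bad* if it lies in no good subspace. Let $B$ be the set of bad vectors, and put $b=|B|$.

For $A\in\mathrm{End}_F(V)$, define $(\partial_Af)(x_1,\dots,x_k)=\sum_if(x_1,\dots,Ax_i,\dots,x_k)$. The set
$$\mathfrak g=\{A:\ \partial_AI\subset I,\ \partial_Af\in I\}$$
is a Lie subalgebra of $\mathrm{End}_F(V)$. It depends only on $f$ modulo $I$.

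Put $t_v(x)=\beta(x,v)v$, so that $\partial_{t_v}f=v^\flat\wedge\iota_vf$. Since $t_v$ has rank at most one,
$$(1+at_v)^*f=f+a\,\partial_{t_v}f\qquad(a\in F).\tag{6}$$
The transvections $1+at_v$ need not be isometries of the polar space.

**Lemma 7.** *A singular vector $v\ne0$ is bad if and only if $t_v\in\mathfrak g$.*

*Proof.* The form $v^\flat\wedge\iota_vf$ vanishes on subspaces of $v^\perp$. Any other $X\in\Delta_k$ has a basis with $\beta(x_1,v)=1$ and $x_2,\dots,x_k\in v^\perp$. On this basis the form takes the value $f(v,x_2,\dots,x_k)$, and $\langle v,x_2,\dots,x_k\rangle\in\Delta_k$.

Every $Y\in\Delta_k$ containing $v$ arises in this way: choose a singular $x_1$ with $\beta(x_1,v)=1$, and a basis $x_2,\dots,x_k$ of $Y\cap x_1^\perp$. So $v$ is bad exactly when $\partial_{t_v}f\in I$. The same computation for members of $I$ shows that $\partial_{t_v}I\subset I$. ∎

**Lemma 8.** *Suppose $\beta(e,e)=\beta(e',e')=0$, $\beta(e,e')=1$ and $t_e,t_{e'}\in\mathfrak g$. Write*
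$$f=f_0+e^\flat\wedge f_1+e'^\flat\wedge f_2+e^\flat\wedge e'^\flat\wedge f_3,$$
*with each $f_i$ a form on $\langle e,e'\rangle^\perp$. Then $f\equiv f_0+e^\flat\wedge e'^\flat\wedge f_3$.*

*Proof.* The element $h=[t_e,t_{e'}]\in\mathfrak g$ acts as $\pm\mathrm{diag}(1,-1)$ on $\langle e,e'\rangle$ and as zero on its orthogonal complement. So the sum of the two middle terms is $\partial_h^2f$, which lies in $I$. ∎

We regard any set of vectors as a graph, joining $u$ and $v$ when $\beta(u,v)\ne0$. Distinct components are then orthogonal.

**Lemma 9.** *Suppose $\beta$ is alternating. If $C$ is connected and $t_v\in\mathfrak g$ for all $v\in C$, then $t_x\in\mathfrak g$ for all $x\in\langle C\rangle$.*

*Proof.* The map $x\mapsto t_x$ is quadratic, with polarization $t_{u,v}=t_{u+v}-t_u-t_v$. Direct computation gives
$$[t_u,t_{v,y}]=\beta(v,u)t_{u,y}+\beta(y,u)t_{u,v},\qquad [t_u,t_v]=\beta(v,u)t_{u,v}.$$
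So if $u,v\in C$ are adjacent and $t_{v,y}\in\mathfrak g$, then $t_{u,y}\in\mathfrak g$. Starting from $t_{y,y}=2t_y$, connectedness gives $t_{u,y}\in\mathfrak g$ for all $u,y\in C$. ∎

### The induction

In Sections 4–6 we prove $\mu(f)\ge\delta_k$ by induction on $k$, for all polar spaces together. With Proposition 6, this proves Theorem 1. The case $k=0$ is trivial.

By induction, $\mu(f_v)\ge\delta_{k-1}$ for every singular $v\notin B\cup\{0\}$. If $B^\perp$ contains a singular $e\ne0$, then Lemma 3(a) gives $\mu(f)\ge\delta_{k-1}\geq\delta_k$. We may therefore assume:

**(H1)** $B^\perp$ contains no nonzero singular vector.

In particular, $B$ is nonempty and has no isolated vertex. Lemma 3(b) gives
$$\mu(f)\ge\frac{S-1-b}{S-T}\,\delta_{k-1}.\tag{7}$$
So **it is always enough to prove $b<T$.**

Now suppose $V$ is orthogonal or Hermitian, with $\beta$ nondegenerate. If $f\equiv\lambda\wedge g$ with $\ker\lambda$ nondegenerate, then Lemma 4 and induction finish the proof. Any other linear factor is $e^\flat$ with $e$ singular, and then $e\in B$. By (H1) there is $e'\in B$ with $\beta(e,e')=1$. Lemma 8 gives $f\equiv e^\flat\wedge e'^\flat\wedge f_3$. This form has a factor $y^\flat$ with $y\in\langle e,e'\rangle$ nonsingular, so we are done again. For these spaces we may therefore also assume:

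**(H2)** No form congruent to $f$ has a linear factor. In particular, $k\ge2$.

## 4. Symplectic spaces

By (H1), $B$ spans $V$. Hence $V=U_1\perp\dots\perp U_\ell$, where the $U_i$ are the spans of the components of $B$. By Lemmas 7 and 9, all nonzero vectors of each $U_i$ are bad.

Choose symplectic bases of the $U_i$, and apply Lemma 8 to each hyperbolic pair. Then $f$ is congruent to a sum of monomials that contain both or neither of the coordinates of every pair. So $k$ is even.

Each $U_i$ meets a good subspace trivially, so $\dim U_i\le N-k$. By convexity,
$$b=\sum_i(q^{\dim U_i}-1)\le(q^{N-k}-1)+(q^k-1).$$
Here $S=q^N$ and $T=q^{N-k}$. Thus (7) gives $\mu(f)\ge(1-q^{-m-k})\delta_{k-1}=\delta_k$.

## 5. Hermitian spaces, and orthogonal spaces with $q$ odd

Here $I=0$ and $r\ge3$.

### 5.1 The components of $B$

By (H1), $Z=B^\perp$ is nondegenerate. So
$$V=U_1\perp\dots\perp U_\ell\perp Z,$$
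where $U_i$ is spanned by the component $C_i$ of $B$. Each $U_i$ contains a hyperbolic plane. Put $u_i=\dim U_i$ and $b_i=|C_i|$.

Let $\Gamma_i$ be the group generated by all $1+at_v$ with $v\in C_i$ and $a\in F$. It fixes $f$, by (6), and acts trivially on $U_i^\perp$. A nonzero invariant subspace of $U_i$ contains some $v\in C_i$, then the neighbours of $v$, and so all of $C_i$. Hence $\Gamma_i$ is irreducible on $U_i$, and Theorem B leaves two possibilities. A two-dimensional component is of both kinds.

**Full components: $\Gamma_i=SL(U_i)$.** Invariance gives $f=g+\mathrm{vol}_{U_i}\wedge g'$, with $g,g'$ forms on $U_i^\perp$. If $u_i>k$, then $f=g$, and $N-u_i\ge k+2$ because $f$ is not decomposable. Thus
$$u_i\le M:=\max(k,\,N-k-2).\tag{8}$$

**Thin components: $\Gamma_i=Sp(U_i,\omega)$.** Define $J$ on $U_i$ by $\omega(x,y)=\beta(x,Jy)$. The axis of a symplectic transvection is the $\omega$-perpendicular of its centre. Hence $Jv=\nu_vv$, with $\nu_v\in F^*$, for every $v\in C_i$.

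For adjacent $u,v$, the identity $\omega(u,v)=-\omega(v,u)$ gives $\nu_u\bar\nu_u=\nu_v\bar\nu_v$. Rescale $\omega$ so that one $\nu_v$ equals $1$. Then $J^2=1$, so $J$ is a splitting. Conversely, if $0\neq v\in U_i$ and $Jv\in Fv$, then $1+t_v\in\Gamma_i$, so $v$ is bad. Therefore
$$u_i=2a_i,\qquad b_i=c(r^{a_i}-1),\tag{9}$$
where $a_i\le n$ is the Witt index of $U_i$.

Two configurations need separate treatment:

* **(E1)** $m\le2$, and there is a thin component of dimension $2n$.
* **(E2)** $V$ is Hermitian, $k=n$, and there is a full component of dimension $k$.

### 5.2 Outside (E1) and (E2), $b<T$

Since $\sum u_i\le N$, we have $b\le\max_i Nb_i/u_i$. We use that $r^u/u$ and $(r^a-1)/a$ are increasing on the positive integers. In the estimates, planes are counted as thin.

**The case $k<n$.** Then $n\ge3$, $M=N-k-2\geq k$ and $N\le2M+2$. By (3), $T\ge\frac34r^{N-k}/q$. A full component with $u_i\ge3$ satisfies
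$$\frac{Nb_i}{u_i}<\frac83\cdot\frac65\cdot\frac{r^M}q<\frac T2.$$

Suppose $m\ge3$, so that $N-k\ge n+2$. We claim that $T\ge\frac32cr^n$.

* For Hermitian spaces, $T\ge\frac34q^3r^n$.
* For hyperbolic and parabolic spaces, (2) gives $T\ge q^{N-k-1}\ge q^{n+1}$.
* For elliptic spaces, $N-k\ge n+3$, so $T\ge\frac34q^{n+2}$.

The claim follows in each case. So a thin component satisfies $Nb_i/u_i<\frac{2n+2}{2n}cr^n\le\frac89T$, and we conclude that
$$b<\tfrac89T\qquad(m\ge3).\tag{10}$$

If $m=2$, then $N=2n$ and $T=r^{n-1}(1+c(r-1))$. Thin components have $a_i\le n-1$, so $Nb_i/u_i<\frac32cr^{n-1}<T$.

**The case $k=n$.** Now $T=r^k$ and $N\le2k+2$. Thin components have $a_i\le k-1$. Full components have $u_i\le k$, and $u_i\le k-1$ in the Hermitian case.

If $k=2$, then $V$ is orthogonal, and there are at most two components, both planes. So $b\le4(q-1)<q^2$. Assume from now on that $k\ge3$.

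Suppose some thin component has $a_i=k-1$. Its orthogonal complement has Witt index 1, so there is at most one other component, and that has Witt index 1. By (2), (9) and the dimension bounds, this other component has at most $r^{k-1}-1$ vectors. Hence $b\le(c+1)(r^{k-1}-1)<r^k$.

Otherwise every thin component has $a_i\le k-2$, and satisfies
$$\frac{Nb_i}{u_i}<\frac{2k+2}{2k-4}\,c\,r^{k-2}\le4(r-1)r^{k-2}\le r^k.$$
For full components with $u_i\ge3$ we have:

* Hermitian: $Nb_i/u_i<\frac{2k+2}{k-1}r^{k-1}\le r^k$.
* Orthogonal, $k=3$: $Nb_i/u_i\le\frac83(q^2-1)<q^3$.
* Orthogonal, $k\ge4$: $Nb_i/u_i<\frac52\cdot\frac65q^{k-1}\le q^k$.

So $b<T$ in all cases.

### 5.3 A refinement of (7)

**Lemma 10.** *Let $V$ be Hermitian, with $m=1$ and $k$ even. Let $E$ be the number of vectors outside $B\cup\{0\}$ that are sums of two orthogonal bad vectors. If*
$$b-\frac{E}{r^{k-1}-1}\le r^k-1,$$
*then $\mu(f)\ge\delta_k$.*

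*Proof.* Let $v=v_1+v_2$ be such a vector. It is singular, and $v_1,v_2$ are independent. By Lemma 7, $v_j^\flat$ divides $\iota_{v_j}f$. Hence $v_1^\flat\wedge v_2^\flat$ divides $\iota_{v_1}\iota_{v_2}f$.

On $v^\perp$ we have $v_2^\flat=-v_1^\flat$. So $f_v$ is divisible by $v_1^\flat$ and annihilated by $\iota_{v_1}$; that is, $f_v$ is a cone. By (5), induction and (1),
$$\mu(f_v)\ge\delta_{k-2}=\delta_{k-1}\Big(1+\frac1{r^{k-1}-1}\Big).$$
Insert this in Lemma 3(b), using $T=r^k$. ∎

### 5.4 Configuration (E1)

Here $V=U\perp Z$, with $U$ thin and $\dim Z\le2$.

The $Sp(U,\omega)$-invariant forms on $U$ are spanned by the $\omega^{(j)}$. Indeed, invariance under the groups $SL_2$ of the planes of a symplectic basis leaves only combinations of products of their volume forms. Permuting the planes then equates the coefficients in each degree.

So $f=\sum_j\omega^{(j)}\wedge g_j$, with each $g_j$ a form on $Z$. By (H2), $k$ is even and, up to a scalar,
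$$f=\omega^{(k/2)}+\omega^{(k/2-1)}\wedge\zeta=(\omega+\zeta)^{(k/2)},\qquad\zeta\in\textstyle\bigwedge^2Z^*.$$
If $Z=0$, Lemma 5 applies. Otherwise $k=n$.

Suppose $V$ is orthogonal. Consider the graphs of linear maps $(\phi,\psi):A_+\to Z\oplus A_-$. Such a graph is totally singular exactly when
$$\beta(\psi x,y)+\beta(x,\psi y)=-\beta(\phi x,\phi y).$$
This gives $q^{D_k}$ members of $\Delta_k$. For fixed $\phi$, the pullback $\beta(\psi x,y)-\beta(x,\psi y)$ of $\omega$ runs once through all alternating forms on $A_+$. The same is then true for $\omega+\zeta$. The proportion of nondegenerate alternating forms is $P(k)$, so $\mu(f)\ge P(k)$. This equals $\delta_k$ in the parabolic case. In the elliptic case, $P(k)\ge(1-q^{-1})(1-\sum_{i\ge3}q^{-i})\ge\delta_k$.

Suppose $V$ is Hermitian. Then $m=1$ and $b=(q+1)(r^k-1)$. Fix $\theta\in F\setminus\mathbb F_q$. A vector $x+\theta y$ with $x,y\in U_0$ is singular exactly when $\beta(x,y)=0$. So every singular vector of $U$ outside $B\cup\{0\}$ is counted by $E$, and
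$$E\ge s(U)-1-b=q(r^k-1)(r^{k-1}-1).$$
Lemma 10 applies.

### 5.5 Configuration (E2)

Let $U$ be the full component of dimension $k$. By (H2), $f=\mathrm{vol}_U+g$, with $g$ a nonzero $k$-form on $U^\perp$.

If $m=0$, put $U'=U^\perp$. If $m=1$, the space $\{x\in U^\perp:\iota_xg=0\}$ is a line $Fz$. For $v\in B\cap U^\perp$, the unipotent map $1+t_v$ preserves this line and hence fixes $z$. Thus $z\in B^\perp$, so $z$ is nonsingular. Put $U'=(U+Fz)^\perp$.

In both cases $f=\mathrm{vol}_U+\mathrm{vol}_{U'}$, and $B$ consists of the nonzero singular vectors of $U$ and of $U'$. So $b=2\sigma$, where
$$\sigma=q^{2k-1}+(-1)^k(q-1)q^{k-1}-1.$$

* If $k$ is odd, then $b<r^k=T$.
* If $k$ is even and $m=0$, then $b\le2(r^k-1)$. By (4) and (7), $\mu(f)\ge(1-q^{1-2k})\delta_{k-1}\ge(1-r^{1-k})\delta_{k-1}=\delta_k$.
* If $k$ is even and $m=1$, then $E\ge\sigma^2$ and $\sigma\ge2r^{k-1}$. So $E/(r^{k-1}-1)\ge b$, and Lemma 10 applies.

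## 6. Orthogonal spaces with $q$ even

Now $\beta$ is alternating.

### 6.1 Odd dimension

Here $V^\perp=\langle z\rangle$ with $Q(z)\ne0$. Each coset of $\langle z\rangle$ contains exactly one singular vector. So projection identifies $\Delta_k$ with the set of totally isotropic $k$-spaces of the symplectic space $\bar V=V/\langle z\rangle$, and (H1) gives $B^\perp=\langle z\rangle$.

The spans of the components of $B$ therefore project to an orthogonal decomposition of $\bar V$. Choose symplectic bases of the summands and lift them to these spans. The lifted vectors span a nondegenerate hyperplane $\ker\lambda$ complementary to $z$. By Lemmas 9 and 8, we may assume that each monomial of $f$ contains both or neither of the coordinates of every pair.

If $k$ is odd, then $\lambda$ divides $f$, and Lemma 4 and induction apply. If $k$ is even, then $f$ is pulled back from $\bar V$. The exponents $D_k$ for $V$ and $\bar V$ agree, so Section 4 gives
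$$\mu(f)\ge\prod_{i\ge1}(1-q^{1-m-2i})\ge1-q^{-m}\ge\delta_k.$$

### 6.2 Even dimension

We first need a normal form. The index sets in its proof are the columns of King's symplectic tableaux [10].

**Lemma 11.** *Let $V$ be symplectic with $n\geq 2$, and let $U$ be a subspace with $\dim(U\cap U^\perp)\le1$. If all nonzero vectors of $U$ are bad, then $f$ is congruent to a form pulled back from $V/U$.*

*Proof.* Choose a symplectic basis, with hyperbolic pairs $(x_1,x_2),(x_3,x_4),\dots$, such that $U=\langle x_1,\dots,x_u\rangle$. For $L=\{l_1<\dots<l_k\}$, let $\xi_L$ be the corresponding monomial in the dual basis. Call $L$ *admissible* if $l_i\ge2i-1$ for all $i$. By the reflection principle, there are $\binom Nk-\binom N{k-2}$ admissible sets.

An admissible $L$ has at most $p$ elements in the first $p$ pairs. So we can assign injectively, to each pair $(x,x')$ with both indices in $L$, an earlier pair $(y,y')$ with neither index in $L$. In the list $(x_l)_{l\in L}$, replace each such $x,x'$ by $x+y,\ x'-y'$. The new list spans a totally isotropic space $X_L$.

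We have $\xi_L(X_L)\ne0$, and $\xi_K(X_L)=0$ unless $K\le L$ componentwise. So the admissible monomials are independent modulo $I$. By Theorem A they form a basis modulo $I$.

Expand $f$ in this basis. Suppose some $L$ with $l_1\le u$ occurs, and choose a componentwise minimal one. Then $X_L$ is good and meets $U$ nontrivially, a contradiction. ∎

Return to the orthogonal space $V$. By Theorem A, $I$ and $\mathfrak g$ are the same as for $(V,\beta)$. Let $\tilde B$ be the set of bad vectors for this symplectic space. By Lemma 7, $B$ is the set of singular vectors in $\tilde B$.

Isolated vertices of $\tilde B$ lie in $B^\perp$, so they are nonsingular. Let $U_i$, of dimension $u_i\geq2$, be the spans of the other components. By Lemma 9, $U_i\setminus\{0\}\subset\tilde B$.

The radical $U_i\cap U_i^\perp$ lies in $B^\perp$, so it contains no nonzero singular vector. Since $\beta$ vanishes on it, it has dimension at most one. Thus $U_i$ is a nondegenerate quadratic space. Lemma 11 and (H2) give
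$$u_i\le M:=N-k-2=k+m-2.$$

Put $b_i=s(U_i)-1$ and $\rho_i=2\lfloor u_i/2\rfloor$. Then $b\le\sum b_i$ and $\sum\rho_i\le N$. Formula (2) gives
$$b_i/\rho_i<q^{u_i-1}/(u_i-1).\tag{11}$$
This is immediate for $u_i=2$ and for odd $u_i$. For even $u\ge4$, use $(q-1)q^{-u/2}\le2^{-u/2}\le1/(u-1)$.

Hence $b<Nq^{M-1}/(M-1)$, where $M\ge2$. This proves $b<T$ in the following cases.

| case | upper bound for $N/(M-1)$ | lower bound for $T/q^{M-1}$ |
|---|---|---|
| $m\ge4$ | $3$ | $\frac34q^2$ |
| $m=0$ | $8$ | $q^3$ |
| $m=2$, hyperbolic | $6$ | $q(2q-1)$ |
| $m=2$, elliptic, $q\ge4$, $k\ge3$ | $4$ | $q$ |

In the remaining cases $V$ is elliptic, $M=k=n$ and $T=q^k$. At most $k$ of the $b_i$ are nonzero, because each corresponding $U_i$ contains a hyperbolic plane. If $q\ge4$ and $k=2$, then $b\le4(q-1)<T$. So let $q=2$.

**Suppose all $u_i\le k-1$.** For $k\ge5$, (11) gives $b<(2k+2)2^{k-2}/(k-2)\le2^k$. For $k\le4$, we have $b_i\le u_i\le k-1$, so $b\le k(k-1)<2^k$.

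**Suppose $u_1=k$.** By Lemma 11, we may take $f$ to be a form on the $(k+2)$-space $V/U_1$. A volume form identifies $f$ with a bivector $\pi$. By (H2), $\pi$ is nondegenerate. So $k$ is even, $V=U_1\perp U'$, and we identify $V/U_1$ with $U'$.

Since $\dim U_1=k$, every $k$-subspace of $U'$ is the projection of a totally isotropic $k$-subspace of $V$. So no nonzero $k$-form on $U'$ lies in $I$. Consequently, a nonzero $x\in U'$ lies in $\tilde B$ exactly when $1+t_x$ fixes $\pi$.

Define the invertible map $A$ on $U'$ by $\beta(Ax,y)=\pi(x^\flat,y^\flat)$. Then $(1+t_x)\pi=\pi+x\wedge Ax$. Since $q=2$, it follows that $\tilde B\cup\{0\}=U_1\cup K$, where $K=\ker(A-1)$.

The space $K$ is the radical of the alternating form $\beta((A-1)x,y)$ on $U'$, so $\dim K$ is even. Also $K\cap K^\perp\subset B^\perp$ has dimension at most one, and is therefore zero. Thus $K$ is zero or is one of the $U_i$, and $\dim K\le k$.

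If $\dim K=k$, then $\beta(Ax,y)$ and $\beta(x,y)$ are both nondegenerate alternating forms on the plane $K^\perp\cap U'$. Over $\mathbb F_2$ they coincide there. This forces $A=1$, a contradiction. So $\dim K\le k-2$, and
$$b<(2^{k-1}+2^{k/2-1})+2^{k-2}\le2^k=T.$$
This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

The listed forms have minimum weight, by (5) and Lemma 4. They form one orbit up to scalars, by Witt's theorem.

For the converse we use induction on $k$. The case $k=1$ follows from Lemma 4 and (5). Let $k\ge2$ and $\mu(f)=\delta_k$. Since $m\ge3$, we have $\delta_k=\delta_{k-1}$. By (5) and induction, it suffices to show that $f$ is a cone.

**Suppose (H1) holds.** The proof of (10) used (H2) only to know that $f$ is not decomposable. If that were so here, then $b<\frac89T\le T-1$, and (7) would give $\mu(f)>\delta_k$. Hence $f=y_1^\flat\wedge\dots\wedge y_k^\flat$.

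If $K=\langle y_1,\dots,y_k\rangle$ were nondegenerate, $Q$ would take both nonzero square and nonsquare values on it. Then $f$ would have a linear factor with elliptic kernel, and Lemma 4 would give $\mu(f)>\delta_k$. So $K$ has a nonzero radical vector, and $f$ is a cone with that vertex.

**Suppose $B^\perp$ contains a singular $e\ne0$.** Equality holds in Lemma 3(a). So $e^\perp$ contains no good subspace, and $f_v$ has minimum weight for every singular $v$ with $\beta(v,e)=1$.

Each complement of $\langle e\rangle$ in $e^\perp$ is nondegenerate of Witt index $n-1\ge k$. By Theorem A, $f$ vanishes on every such complement, and hence on $e^\perp$. Choose a singular $e'$ with $\beta(e,e')=1$, and put $V'=\langle e,e'\rangle^\perp$. Then
$$f=e^\flat\wedge(g_0+e'^\flat\wedge g_1),$$
with $g_0,g_1$ forms on $V'$.

For $u\in V'$, put $v=e'+u-Q(u)e$. The isometry $x\mapsto x-\beta(x,u)e$ from $V'$ to $V_v$ identifies $f_v$ with $g_0-u^\flat\wedge g_1$. By induction, every member of the affine space $g_0+V'^*\wedge g_1$ is nonzero and decomposable. Since $q\ge3$, the quadratic Plücker relations then hold on its whole linear span.

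If $g_1\ne0$, then $\dim(V'^*\wedge g_1)\ge(N-2)-(k-2)$, so this span has dimension at least $N-k+1$. But by the classical description of the linear subspaces of a Grassmannian, a linear space of decomposable $(k-1)$-forms on $V'$ has dimension at most $\max(k,N-k)=N-k$. So $g_1=0$, and $f$ is a cone. ∎
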